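\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[The thread problem]{The thread problem for minimal surfaces: Finiteness and asymptotic behavior at the corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thread problem asks for a surface of least area bounded by a fixed arc in $\R^3$, the wire, and a movable arc of prescribed length, the thread. The solutions found by Alt in 1973 are chains of countably many minimal discs. We prove the conjecture of Stephens that the chain is finite whenever the curvature of the wire has finitely many local maxima. In particular, it is finite for every real analytic wire. We also show that the thread is of class $C^{1,1}$ across its contact set with the wire, and that on a $C^{2,\beta}$ wire the tangent plane has a limit at every corner of every disc, cusps included.
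\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tie a thread to the ends of a bent wire and dip both into soap solution. The film pulls the thread taut and presses parts of it against the wire, so that the film may fall into several pieces. This paper is about the number of these pieces and about their shape where the thread meets the wire.

We use the formulation of H.~W.~Alt \cite{Alt}, see also \cite[chapter 5]{DHT}. The \emph{wire} is an injective $C^2$ curve $\gamma:[0,L_\Gamma]\to\R^3$, parameterized by arclength, with tangent $T=\gamma'$ and curvature vector $k=\gamma''$. We fix a number $L$ with
\[
|\gamma(L_\Gamma)-\gamma(0)|<L<L_\Gamma .
\]
Let $B\subset{\bf C}$ be the union of $[-1,1]$ and at most countably many closed discs with disjoint interiors, each having a diameter in $[-1,1]$. Denote by $b^+(\theta)$ and $b^-(\theta)$ the highest and the lowest point of $B$ with real part $\theta$. A \emph{competitor} is a continuous map $X:B\to\R^3$, defined on any such set, with the following properties:
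\begin{itemize}
\item the Dirichlet integral $D(X)=\frac12\int|\nabla X|^2$, taken over the discs, is finite,
\item $X\circ b^-=\gamma\circ x$ for a continuous nondecreasing map $x$ of $[-1,1]$ onto $[0,L_\Gamma]$,
\item the curve $X\circ b^+$, called the \emph{thread}, is rectifiable.
\end{itemize}
A \emph{minimizer} minimizes $D$ among all competitors whose thread has length at most $L$. Alt proved that minimizers exist, and that they are harmonic and conformal on each disc. The restriction of a minimizer to a disc on which it is not constant is called a \emph{crescent}. It has a wire side (the lower semicircle), a free side (the upper semicircle) and two corners.

The open free sides are well understood. After work of J.~C.~C.~Nitsche \cite{Nitsche} and G.~Dziuk \cite{Dziuk2}, it was shown by U.~Dierkes, S.~Hildebrandt and H.~Lewy \cite{DHL} that the crescents continue analytically across them. The free arcs of the thread all have the same constant curvature $\kappa>0$. K.~Ecker \cite{Ecker} treated the problem for integral currents and obtained regularity away from the wire. For recent constructions of such surfaces see \cite{BHR}.

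Much less is known where the thread meets the wire. Alt showed that it lifts off tangentially at the end of an interval of contact (see \cite[chapter 5]{DHT}), but his existence proof gives no control on the number of crescents. In 2007, B.~K.~Stephens \cite[Conjecture 1.1]{St1} conjectured that this number is finite if the curvature of the wire has finitely many maxima. In \cite{St1}, \cite{St2} he studied minimizers which lie close to a generic $C^4$ wire. He proved that their crescents are $C^1$ up to the corners in the interior of the wire, with the Frenet binormal as limit normal, and he derived finiteness from the assumption of further regularity at the corners. Our main result is the conjecture itself.

\begin{theorem}\label{main}
Let $\gamma$ be a $C^2$ wire whose curvature $|k|$ has finitely many local maxima, or let $\gamma$ be real analytic. Then every minimizer has finitely many crescents.
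\end{theorem}

We do not assume that the wire is generic, that its curvature is positive, or that the minimizer is close to the wire. The theorem follows from an explicit bound.

\begin{theorem}\label{bound}
Let $X$ be a minimizer for a $C^2$ wire, and let $\sigma$ be its thread, parameterized by arclength.
\begin{enumerate}
\item The thread has length $L$, it belongs to $C^{1,1}([0,L],\R^3)$, and $|\sigma''|\le\kappa$.
\item Let $M$ be the number of connected components of $\{x\,|\,|k(x)|>\kappa\}$. Choose $\delta>0$ so that
\begin{equation}\label{delta}
\kappa\delta\le\frac1{10}\qquad\mbox{and}\qquad |k(x)-k(x')|\le\frac\kappa2\ \ \mbox{whenever }|x-x'|\le2\delta .
\end{equation}
Then $X$ has at most $M+2+3L_\Gamma/\delta$ crescents.
\end{enumerate}
\end{theorem}

Smoothness of the wire alone does not imply finiteness, see proposition \ref{example}. The second subject of the paper is the behavior at the corners, where no hypothesis on the maxima of $|k|$ is needed. We identify a disc without its corners conformally with the strip $S=\R\times[0,1]$, with coordinate $z=s+it$, so that $t=0$ is the wire side and $t=1$ is the free side. The corners become the ends $s\to\pm\infty$. By symmetry it suffices to describe one of them.

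\begin{theorem}\label{corner}
Let the wire be of class $C^{2,\beta}$, $0<\beta<1$, and let $X:S\to\R^3$ be a crescent of a minimizer. Then $X$ has finite total curvature and finitely many branch points. Let $p=\lim_{s\to\infty}X(s,t)$, and let $T_p$, $k_p$ be the tangent and the curvature vector of the wire at $p$. There are a number $\alpha\ge0$, a unit vector $V\perp T_p$ and a function $\Lambda$ with $\Lambda'(s)\to-\alpha$ such that
\begin{equation}\label{formula}
X_s-iX_t=e^{\Lambda(s)}\Big(e^{-i\alpha t}(T_p-iV)+r(s,t)\Big),
\end{equation}
where $r\to0$ uniformly in $t$ as $s\to\infty$. In particular, the unit normal converges to $T_p\times V$, and the tangent of the thread at $p$ is $\cos\alpha\,T_p-\sin\alpha\,V$. Moreover:
\begin{enumerate}
\item If $\alpha>0$, then in the coordinate $\zeta=e^{-\alpha z}$ the map $X$ is a $C^1$ immersion of a sector of angle $\alpha$, up to and including the vertex.
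\item If $\alpha=0$, then the end of $X$ is an embedded graph over a cusp shaped domain in the plane spanned by $T_p$ and $V$, and the gradient of the graph tends to zero at $p$. The vector $k_p$ is a multiple of $V$, and $k_p\cdot V\le\kappa$. Hence the limit normal is the Frenet binormal, up to sign, if $k_p\neq0$.
\end{enumerate}
\end{theorem}

This extends the corner theorem of Stephens to all minimizers and all corners, including the ends of the wire and its points of zero curvature. We do not discuss which angles $\alpha$ actually occur.

Let us describe the proofs. The proof of theorem \ref{bound} uses no expansion at the corners. We first extend the Lagrange multiplier rule across the contact set, in the form of an inequality. Then we show that a short crescent contains a point of the wire with $|k|>\kappa$, while $|k|\le\kappa$ at its corners unless it has a long neighbor or touches an end of the wire. So all but finitely many crescents use up a maximum of the curvature.

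Once the thread is known to be $C^{1,1}$, the case $\alpha\notin\pi\Z$ of theorem \ref{corner} is close to Dziuk's results on corners of a fixed contour \cite{Dziuk1}. The main difficulty is the case $\alpha\in\pi\Z$. The boundary conditions then confine the normal to the same great circle on both sides of the strip, and it might keep moving along this circle. We exclude this by splitting the Hopf differential into a resonant mode and its orthogonal complement. This kind of splitting, and the form of (\ref{formula}), are known from the theory of pseudoholomorphic curves, see \cite{HWZ} and, for strips with degenerate ends, \cite{Abbas}. Cusps with $k_p\ne0$ need a separate argument which rules out oscillation.

\section{Regularity of the thread across the contact set}

In this section we prove the first part of theorem \ref{bound}. Throughout the paper $X$ is a minimizer, and $\sigma(\ell)$ is its thread, parameterized by arclength. Since $L<L_\Gamma$, there is at least one crescent.

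\subsection{Known facts}\label{known}

Besides Alt's theorem we use the following results.
\begin{itemize}
\item[(A)] Each crescent extends as a conformal harmonic map across its open free side (\cite{DHL}, \cite[section 5.3]{DHT}). In particular, its branch points there are isolated.
\item[(B)] If the wire is $C^{2,\beta}$, then each crescent is $C^{2,\beta}$ up to its open wire side. At a branch point $z_0$ on this side we have $X_s-iX_t=(z-z_0)^m(A+o(1))$ with an integer $m\ge1$ and $A\in{\bf C}^3\setminus\{0\}$ (\cite[chapter 2]{DHT}).
\item[(C)] If $Y$ is a Lipschitz map of the closed unit disc into $\R^3$ and $\eps>0$, then there is a homeomorphism $h$ of the closed disc with $Y\circ h\in H^{1,2}$ and $D(Y\circ h)\le\mbox{Area}(Y)+\eps$ (Morrey's lemma, \cite{Morrey}).
\end{itemize}
For a crescent $X:S\to\R^3$ we write $\lambda=|X_s|=|X_t|$ and $\nu=X_t/\lambda$. On the free side, $\nu$ is the outer conormal. The wire side covers an interval $I\subset[0,L_\Gamma]$, and the free side covers an interval $I'$ of the parameter $\ell$. The intervals $I$ of different crescents have disjoint interiors. The next lemma is standard.

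\begin{lemma}\label{hull}
Every crescent lies in the convex hull of $\gamma(I)$, and $0<|I'|<|I|$.
\end{lemma}
{\bf Proof:}\\
Let $H$ be a closed half space containing $\gamma(I)$. Composing the crescent with the nearest point projection onto $H$ does not lengthen the thread, and it decreases $D$ strictly unless the crescent lies in $H$. If $|I'|\ge|I|$, we could remove the disc and let the thread follow the wire, which also decreases $D$. Finally, $|I'|>0$ by (A).\qed

\subsection{The filling area}

We have to move the thread also where it lies on the wire. For a closed rectifiable curve $c$, let $F(c)$ be the infimum of the areas of Lipschitz discs whose boundary values are a Lipschitz parameterization of $c$. The choice of the parameterization is irrelevant, and $F$ is subadditive under concatenation of loops. The straight line homotopy shows that
\begin{equation}\label{fill}
|F(c_0)-F(c_1)|\le\|c_0-c_1\|_{C^0}\,\big(\mbox{length}(c_0)+\mbox{length}(c_1)\big).
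\end{equation}
If $\tau$ is a rectifiable curve from $\gamma(0)$ to $\gamma(L_\Gamma)$, let $\cA(\tau)$ be the value of $F$ on the loop consisting of $\gamma$ and the reverse of $\tau$.

\begin{lemma}\label{filling}
If $Y$ is a competitor with thread $\tau$, then $\cA(\tau)\le D(Y)$. If $\tau$ is any curve from $\gamma(0)$ to $\gamma(L_\Gamma)$ of length at most $L$, then $D(X)\le\cA(\tau)$.
\end{lemma}
{\bf Proof:}\\
We may assume that $Y$ is harmonic on each of its discs $B_j$. The images of concentric circles in $B_j$ converge uniformly to $Y|_{\partial B_j}$, and by Poisson's formula they are not longer than this curve. Hence (\ref{fill}) gives $F(Y|_{\partial B_j})\le D(Y|_{B_j})$. Let $\tau_n$ agree with $\tau$ over the first $n$ discs and with $Y\circ b^-$ elsewhere. Then $\cA(\tau_n)\le D(Y)$ by subadditivity. The curves $\tau_n$ have bounded length and converge uniformly to $\tau$, so the first assertion follows from (\ref{fill}).

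For the second assertion, apply (C) to a Lipschitz disc spanning $\gamma$ and $\tau$. After a conformal or anticonformal automorphism of the disc we obtain a competitor with thread $\tau$, defined on the unit disc.\qed

\subsection{The multiplier inequality}

The equation in the following proposition is classical. The point is the inequality, which holds on the whole thread.

\begin{proposition}\label{multiplier}
The thread has length $L$, and there is a constant $\kappa>0$ such that $\sigma\in C^{1,1}([0,L],\R^3)$ and $|\sigma''|\le\kappa$ almost everywhere. On the free side of every crescent we have $\sigma''=\kappa\nu$ away from the branch points.
\end{proposition}
{\bf Proof:}\\
Consider smooth $\R^3$--valued functions on the strip of a crescent whose support is compact and avoids the wire side and the branch points of the free side. Let $\phi$ be a finite sum of such functions, extended by zero to $B$. Along the thread, $\phi$ is a smooth function of $\ell$. Let $\psi(\ell)$ be any Lipschitz function vanishing at both ends of the thread. Put
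\[
a(\phi)=\int\phi\cdot\nu\,d\ell,\qquad b(\psi)=\int\sigma'\cdot\psi'\,d\ell .
\]
Then $D(X+\eps\phi)=D(X)+\eps a(\phi)+O(\eps^2)$. For $\eps>0$ the curve $\tau_\eps=\sigma+\eps(\phi+\psi)$ has length $\mbox{length}(\sigma)+\eps b(\phi+\psi)+O(\eps^2)$. The first part of lemma \ref{filling} and the straight line homotopy from $\sigma+\eps\phi$ to $\tau_\eps$ give
\[
\cA(\tau_\eps)\le D(X)+\eps\Big(a(\phi)+\int|\psi|\,d\ell\Big)+O(\eps^2).
\]
By the second part of the lemma,
\begin{equation}\label{implication}
a(\phi)+\int|\psi|\,d\ell\ge0\qquad\mbox{if}\quad b(\phi+\psi)<0\quad\mbox{or}\quad\mbox{length}(\sigma)<L .
\end{equation}
Choose $\phi_0$ with $a(\phi_0)=-1$. Then (\ref{implication}) shows that $\sigma$ has length $L$. So $\sigma$ is not a segment, and there is $\psi_0$ with $b(\psi_0)<0$. Define $\kappa=b(\phi_0)$. If $\kappa\le0$, then the pair $(r\phi_0,\psi_0)$ violates (\ref{implication}) for large $r$. Hence $\kappa>0$.

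Now apply (\ref{implication}) to $(\phi+r\phi_0,\psi)$ and let $r$ increase to $-b(\phi+\psi)/\kappa$. We obtain
\[
\kappa\,a(\phi)+b(\phi+\psi)+\kappa\int|\psi|\,d\ell\ge0
\]
for all $\phi$ and $\psi$. Taking $\phi=0$ yields $|\int\sigma'\cdot\psi'|\le\kappa\int|\psi|$, which is the asserted bound. Taking $\psi=0$ and both signs of $\phi$ yields $\sigma''=\kappa\nu$.\qed

\section{The number of crescents}

Fix $\delta$ as in (\ref{delta}). We call a crescent, and its interval $I$, \emph{short} if $|I|\le\delta$ and \emph{long} otherwise. There are at most $L_\Gamma/\delta$ long crescents.

\subsection{A short crescent needs large curvature}

\begin{proposition}\label{inside}
The interval of a short crescent contains a point where $|k|>\kappa$.
\end{proposition}
{\bf Proof:}\\
Assume that $|k|\le\kappa$ on $I=[x_-,x_+]$. We test the equilibrium conditions with the vector field which points away from the wire.

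Let $K$ be the convex hull of $\gamma(I)$. Its diameter is at most $|I|\le1/(10\kappa)$. For $y\in K$ the function $x\mapsto(y-\gamma(x))\cdot T(x)$ has derivative at most $-9/10$ on $I$. It is nonnegative at $x_-$ and nonpositive at $x_+$, because any two tangents of $\gamma|_I$ have positive inner product. So it has exactly one zero $\hat x(y)\in I$. We extend $\gamma|_I$ slightly as a $C^2$ curve. By the implicit function theorem, $\hat x$ is then $C^1$ on a neighborhood of $K$. Put
\[
Y(y)=y-\gamma(\hat x(y)),\qquad \rho=|Y|,\qquad J=1-k\cdot Y,
\]
where $k$ and $T$ are evaluated at $\hat x(y)$. On $K$ we have $|J-1|\le\kappa\rho\le1/10$ and $Y\perp T$, and
\[
\nabla\hat x=\frac TJ,\qquad DY=\mbox{Id}-\frac{T\otimes T}{J},\qquad \nabla\rho=\frac Y\rho\ \ \mbox{where }\rho\ne0 .
\]
By lemma \ref{hull} we may compose these functions with $X$ and with $\sigma|_{I'}$. Define
\[
E=\int_S\frac{1-2\kappa\rho}{1-\kappa\rho}\,\lambda^2\,ds\,dt>0,\qquad c=T\cdot\sigma' .
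\]
The function $Y\circ X$ vanishes on the wire side and tends to zero at both ends of $S$. Since $\nabla X\in L^2$, a cutoff in $s$ justifies the following integrations by parts. By conformality,
\[
\nabla X\cdot\nabla(Y\circ X)\ge\Big(2-\frac1J\Big)\lambda^2\ge\frac{1-2\kappa\rho}{1-\kappa\rho}\,\lambda^2 .
\]
Green's formula and $\sigma''=\kappa\nu$ therefore give
\begin{equation}\label{upper}
\kappa E\le\kappa\int_{I'}Y\cdot\nu\,d\ell=-\int_{I'}\sigma'\cdot DY\sigma'\,d\ell=-\int_{I'}\frac{J-c^2}{J}\,d\ell .
\end{equation}
Next consider the functions $(\rho-\kappa\rho^2)\circ X$ and $\hat x\circ X$. Their gradients are bounded by $(1-2\kappa\rho)\lambda$ and $\lambda/(1-\kappa\rho)$ respectively, and the first function vanishes on the wire side. Stokes' theorem, applied to their Jacobian determinant, gives
\begin{equation}\label{lower}
\int_{I'}(\rho-\kappa\rho^2)\,\frac cJ\,d\ell\le E .
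\end{equation}
Combining (\ref{upper}) and (\ref{lower}), we obtain
\begin{equation}\label{combined}
\int_{I'}\frac{J-c^2+\kappa(\rho-\kappa\rho^2)c}{J}\,d\ell\le0 .
\end{equation}

Since $|I'|<|I|$, each of the unit fields $\sigma'|_{I'}$ and $T|_I$ differs from its mean value by at most $1/10$. Both mean values are positive multiples of the chord $\gamma(x_+)-\gamma(x_-)$. Hence $0<c\le1$. Moreover, the derivative $\rho'$ of $\rho\circ\sigma$ satisfies $(\rho')^2\le1-c^2$ almost everywhere, because $Y\perp T$. So the numerator in (\ref{combined}) is at least
\[
(1-c^2)-\kappa\rho(1-c)-\kappa^2\rho^2\ \ge\ (1-\kappa\rho)(1-c^2)-\kappa^2\rho^2\ \ge\ \tfrac9{10}(\rho')^2-\kappa^2\rho^2 .
\]
It follows that
\[
\frac9{11}\int_{I'}(\rho')^2\,d\ell\le\frac{10}9\,\kappa^2\int_{I'}\rho^2\,d\ell .
\]
But $\rho$ vanishes at the ends of $I'$, so Wirtinger's inequality gives $\int(\rho')^2\ge100\pi^2\kappa^2\int\rho^2$. Hence $Y\equiv0$ on the free side. Then the first inequality in (\ref{upper}) says that $E\le0$, a contradiction.\qed

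\subsection{A corner needs small curvature}

\begin{proposition}\label{ends}
Let $x_0\in(0,L_\Gamma)$ be an end point of the interval of a crescent, and assume that $x_0$ lies in no long interval. Then $|k(x_0)|\le\kappa$.
\end{proposition}
{\bf Proof:}\\
Let $\ell(\theta)$ be the length of $X\circ b^+$ over $[-1,\theta]$. Let $\theta_0$ be the corner in question, so that $x(\theta_0)=x_0$, and put $\ell_0=\ell(\theta_0)$. By (A), the function $\ell(\theta)$ is strictly increasing on the diameter of each crescent. Hence the interval $\{\ell(\theta)=\ell_0\}$ meets no such open diameter. On this interval we therefore have $\gamma(x(\theta))=\sigma(\ell_0)$, that is, $x(\theta)=x_0$. It follows that $0<\ell_0<L$, and that $x(\theta)\to x_0$ as $\ell(\theta)\to\ell_0$.

The point $\sigma(\ell(\theta))$ either equals $\gamma(x(\theta))$ or belongs to a crescent whose interval contains $x(\theta)$. The finitely many long intervals have positive distance from $x_0$. So lemma \ref{hull} shows that
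\begin{equation}\label{inhull}
\sigma(\ell)\ \mbox{ lies in the convex hull of }\gamma(I_0)\ \mbox{ for $\ell$ near $\ell_0$},
\end{equation}
where $I_0=[x_0-2\delta,x_0+2\delta]\cap[0,L_\Gamma]$.

Assume that $k_0:=|k(x_0)|>\kappa$. Choose orthonormal coordinates with $\gamma(x_0)=0$, $T(x_0)=e_1$ and $k(x_0)=k_0e_2$, and write $h=x-x_0$. By (\ref{delta}) we have $\gamma_2''\ge k_0/2\ge|\gamma_3''|$ on $I_0$. Thus
\[
\gamma_2\ge\tfrac14k_0h^2\ge|\gamma_3|\qquad\mbox{and}\qquad|\gamma_1|\le|h|\qquad\mbox{on }I_0 .
\]
Fix $k_1\in(\kappa,k_0)$ and choose $h_0>0$ so that $\gamma_2\ge k_1h^2/2$ for $|h|\le h_0$. Let $f$ be the even convex $C^1$ function which equals $k_1h^2/2$ for $|h|\le h_0/4$ and is affine for $h\ge h_0/4$. Then $f(h)\le k_1h^2/2$ and $f(h)\le k_1h_0|h|/4$ for all $h$. Using the first bound for $|h|\le h_0$ and the second for $|h|\ge h_0$, we get $\gamma_2\ge f(h)\ge f(\gamma_1)$ on $I_0$. Hence $\gamma(I_0)$ lies in the convex set
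\[
\{y\in\R^3\,|\ y_2\ge|y_3|,\ \ y_2\ge f(y_1)\}.
\]
By (\ref{inhull}), so does $\sigma(\ell)$ for $\ell$ on both sides of $\ell_0$. Since $\sigma$ is $C^1$, the first condition forces $\sigma'(\ell_0)=\pm e_1$. The second condition and $|\sigma''|\le\kappa$ then give
\[
\tfrac12k_1(\ell-\ell_0)^2(1+o(1))\le\sigma_2(\ell)\le\tfrac12\kappa(\ell-\ell_0)^2\qquad\mbox{as }\ell\to\ell_0,
\]
which contradicts $k_1>\kappa$.\qed

\subsection{Proof of theorems \ref{main} and \ref{bound}}

The first part of theorem \ref{bound} is contained in proposition \ref{multiplier}. For the second part, note that each long interval meets at most two other intervals, and that at most two intervals contain $0$ or $L_\Gamma$. Hence all but at most $3L_\Gamma/\delta+2$ crescents are short and satisfy the hypothesis of proposition \ref{ends} at both end points. On the interval of such a crescent we have $|k|\le\kappa$ at the end points and, by proposition \ref{inside}, $|k|>\kappa$ somewhere inside. So its interior contains a whole component of $\{|k|>\kappa\}$. There are at most $M$ such crescents, and theorem \ref{bound} follows.

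Every component of $\{|k|>\kappa\}$ contains a local maximum of $|k|$. So $M$ is finite if there are finitely many local maxima. If $\gamma$ is real analytic, then $|k|^2-\kappa^2$ vanishes identically or has finitely many zeros, and $M$ is finite again. This proves theorem \ref{main}.\qed

{\bf Remark:} The proof allows an interval of constant curvature to be counted as a single maximum. It also shows that for an arbitrary $C^3$ wire, infinitely many crescents can occur only if $\kappa$ is a critical value of $|k|$.

\subsection{An example}

We include a simple calibration which shows that some condition on the wire is necessary.

\begin{proposition}\label{example}
There are a planar $C^\infty$ wire and a length $L$ for which a minimizer has infinitely many crescents.
\end{proposition}
{\bf Proof:}\\
In the plane $y_3=0$, let $\tau$ be the circular arc $y_2=-\sqrt{1-y_1^2}$, $|y_1|\le1/2$, and let $L$ be its length. Choose a smooth function $\varphi\ge0$ on $[-1/2,1/2]$ which vanishes at the end points, such that $\{\varphi>0\}$ has infinitely many components. The wire is the graph $y_2=-\sqrt{1-y_1^2}-\varphi(y_1)$. Let $R$ be the region between the two curves. The form
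\[
\omega=\sqrt{1-y_1^2}\,dy_1+y_1\,dy_2
\]
has norm one on the slab $|y_1|\le1/2$, and $d\omega=dy_1\wedge dy_2$. We have $\int_\tau\omega=L$ and $\int_\gamma\omega=L+|R|$, so that $L_\Gamma>L$. A minimizer $X$ lies in the slab by lemma \ref{hull}, and Stokes' theorem gives
\[
D(X)\ge\int_\gamma\omega-\int_\sigma\omega\ge|R| .
\]
Conformal maps onto the components of $R$ define a competitor with thread $\tau$ and Dirichlet integral $|R|$. It is therefore a minimizer.\qed

\section{Asymptotic behavior at the corners}

From now on the wire is $C^{2,\beta}$, and $X:S\to\R^3$ is a crescent. By (A) and (B), $X$ is $C^2$ on the closed strip and its branch points are isolated. We put
\[
\Phi=X_s-iX_t,\qquad N=\lambda^{-2}X_s\times X_t,\qquad Q=\Phi'\cdot N,\qquad u=\log\lambda,
\]
and $\lambda_0(s)=\lambda(s,0)$, $\lambda_1(s)=\lambda(s,1)$. The functions $\lambda_0,\lambda_1$ are integrable, with integrals $|I|$ and $|I'|$. The map $\Phi$ is holomorphic and $\Phi\cdot\Phi=0$. Away from the branch points, the Hopf differential $Q$ is holomorphic and
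\begin{equation}\label{gauss}
\Delta u=\lambda^{-2}|Q|^2=|N_s|^2 .
\end{equation}
The integral of this function is the total curvature. We differentiate $X_s=\lambda_0T$ along $t=0$ and $X_s=\lambda_1\sigma'$ along $t=1$, and we use $\lambda^2u_t=-X_{ss}\cdot X_t$ and $\sigma''=\kappa\nu$. This gives
\begin{equation}\label{bc}
\begin{array}{lll}
u_t=-\lambda_0\,k\cdot\nu,\quad&\Re Q=\lambda_0^2\,k\cdot N\quad&\mbox{for }t=0,\\[1ex]
u_t=-\kappa\lambda_1,&\Re Q=0&\mbox{for }t=1 .
\end{array}
\end{equation}
Below, $o(1)$ denotes a quantity which tends to zero as $s\to\infty$, uniformly in $t$. The letters $c,C$ denote positive constants which may depend on the crescent.

\subsection{The total curvature and the corner angle}

We treat $u$ as a potential, in the manner of A.~Huber \cite{Huber}. Extend it by even reflection to the cylinder $Z=\R\times(\R/2\Z)$. By (\ref{gauss}) and (\ref{bc}), in the sense of distributions,
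\[
\Delta u=\mu+h,\qquad h=-2\lambda_0\,k\cdot\nu\,ds|_{\{t=0\}}+2\kappa\lambda_1\,ds|_{\{t=1\}} .
\]
Here $h$ is a finite signed measure. The nonnegative measure $\mu$ consists of $|N_s|^2ds\,dt$ and an atom of mass $2\pi m$ at each branch point $z_0$ of order $m$. Indeed, if we subtract $m\log|z-z_0|$ and a local potential of $h$ from $u$, we get a bounded subharmonic function on a punctured neighborhood of $z_0$, and the puncture is removable. Define
\[
\Lambda(s)=\int_0^1u(s,t)\,dt,\qquad G(s,t)=\frac1{2\pi}\log\big|1-e^{-\pi(|s|+it)}\big| .
\]
The function $G$ has mean value zero on each circle $\{s\}\times\R/2\Z$, and $\Delta G=\delta_0-\frac12dt|_{\{s=0\}}$. It has a logarithmic pole at the origin, decays exponentially, and satisfies $G\le Ce^{-\pi|s|}$ everywhere.

\begin{lemma}\label{finite}
The measure $\mu$ is finite. As $s\to\infty$ we have $e^{\Lambda}\to0$ and $\Lambda'\to-\alpha$ for some $\alpha\ge0$. Moreover, $u-\Lambda=G*(\mu+h)$.
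\end{lemma}
{\bf Proof:}\\
The distribution $2\Lambda''$ is the image of $\mu+h$ under the projection $Z\to\R$. Since $\mu\ge0$ and $h$ is finite, $\Lambda'$ has a limit in $(-\infty,+\infty]$ as $s\to\infty$. Jensen's inequality gives $\int e^{2\Lambda}ds\le\int_S\lambda^2<\infty$, so the limit is not positive. The same argument applies at the other end. Hence $\mu$ is finite and $\Lambda'$ is bounded, and then $e^\Lambda\to0$.

The function $u-\Lambda-G*(\mu+h)$ is harmonic on $Z$ and has mean value zero on each circle. Because $|u|\le\lambda^2-u$, its $L^1$ norm on $[s,s+1]\times\R/2\Z$ grows at most linearly in $|s|$. So all its Fourier coefficients vanish.\qed

In particular, the total curvature and the number of branch points are finite. Choose $s_0$ so that there are no branch points with $s\ge s_0$. For such $s$,
\begin{equation}\label{second}
\Lambda''=\int_0^1|N_s|^2\,dt+\kappa\lambda_1-\lambda_0\,k\cdot\nu(s,0).
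\end{equation}

\begin{lemma}\label{sup}
We have $u-\Lambda\le o(1)$, and $u-\Lambda$ tends to zero in $L^1([s,s+1]\times[0,1])$ as $s\to\infty$.
\end{lemma}
{\bf Proof:}\\
The second assertion and the bound $G*\mu\le o(1)$ follow from the properties of $G$, since $\mu$ and $h$ are finite. It remains to show that $G*h=o(1)$. We use Jensen's inequality as in \cite{BM}. Let $h_*$ be the restriction of $|h|$ to $\{|s-s_*|\le2\}$. Its mass $\eta$ tends to zero as $s_*\to\infty$. If $z=s+it$ and $|s-s_*|\le1$, then $u(z)\le\Lambda(s_*)+C+(|G|*h_*)(z)$. Hence
\[
\lambda(z)^2\le Ce^{2\Lambda(s_*)}\int e^{2\eta|G(z-z')|}\,\frac{dh_*(z')}\eta\le Ce^{2\Lambda(s_*)}\int|s-s'|^{-\eta/\pi}\,\frac{dh_*(z')}{\eta}.
\]
For large $s_*$ it follows that the norms of $\lambda_0$ and $\lambda_1$ in $L^2([s_*-1,s_*+1])$ are at most $Ce^{\Lambda(s_*)}$, which tends to zero. Since $G$ is square integrable on horizontal lines, uniformly in $t$, the Cauchy--Schwarz inequality shows that $G*h=o(1)$.\qed

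\subsection{The asymptotic formula up to a rotation}

\begin{proposition}\label{rotation}
With $V(s):=\nu(s,0)$ we have
\begin{equation}\label{almost}
\Phi(s+it)=e^{\Lambda(s)}\Big(e^{-i\alpha t}\big(T_p-iV(s)\big)+o(1)\Big).
\end{equation}
In particular, $\lambda=(1+o(1))e^\Lambda$ and $N=T_p\times V(s)+o(1)$.
\end{proposition}
{\bf Proof:}\\
Let $s_n\to\infty$ and $\Phi_n(z)=e^{-\Lambda(s_n)}\Phi(z+s_n)$. By lemma \ref{sup} these maps are uniformly bounded on compact subsets of $S$. A subsequence converges in the interior, and we claim that the convergence is locally uniform up to the boundary.

The argument is the usual one from boundary regularity theory. Let $z_0$ be a point on the line $t=0$; the line $t=1$ is treated in the same way. Choose coordinates in $\R^3$ so that $e_1$ is the tangent of the boundary curve at $X(z_0+s_n)$. Wire and thread have bounded curvature, and $\lambda$ is bounded. Hence $|\Re\Phi_n^j(z)|\le C|z-z_0|$ for $j=2,3$ and for $z$ on the boundary line near $z_0$. Comparison with the harmonic function $\Re\sqrt{-i(z-z_0)}$ gives $|\Re\Phi_n^j(z)|\le C|z-z_0|^{1/2}$ on a half disc. Interior estimates then give $|(\Phi_n^j)'(z_0+it)|\le Ct^{-1/2}$. So on the segment from $z_0$ to $z_0+it$ the functions
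\[
\Phi_n^2,\qquad\Phi_n^3\qquad\mbox{and}\qquad(\Phi_n^1)^2=-(\Phi_n^2)^2-(\Phi_n^3)^2
\]
oscillate by at most $Ct^{1/2}$. As $\Phi^1_n$ is continuous, it oscillates by at most $Ct^{1/4}$. Thus $|\Phi_n(z_0+it)-\Phi_n(z_0)|\le Ct^{1/4}$, uniformly in $n$ and locally uniformly in $z_0$. This proves the claim.

By lemmas \ref{finite} and \ref{sup}, the limit $\Psi$ satisfies $|\Psi|=\sqrt2\,e^{-\alpha s}$. So the holomorphic map $e^{\alpha z}\Psi$ has constant norm and is therefore constant. Since $\Psi\cdot\Psi=0$ and $\Re\Psi(0)$ is a nonnegative multiple of $T_p$, the constant equals $T_p-iV_*$ with a unit vector $V_*\perp T_p$. Clearly $V(s_n)\to V_*$ along the subsequence. The sequence $s_n$ was arbitrary, so (\ref{almost}) follows.\qed

It remains to show that $V(s)$ converges.

\subsection{Decay of the Hopf differential}

The functions $ie^{-ij\pi t}$, $j\in\Z$, form an orthonormal basis of the real Hilbert space $L^2([0,1],{\bf C})$. They are the eigenfunctions of $-i\,d/dt$ with imaginary boundary values. For $s\ge s_0$ the coefficients of $Q(s,\cdot)$ are
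\[
q_j(s)=\Im\int_0^1Q(s+it)\,e^{ij\pi t}\,dt .
\]
The equation $Q_s=-iQ_t$ and (\ref{bc}) imply
\begin{equation}\label{ode}
q_j'+j\pi q_j=f,\qquad f(s):=\Re Q(s,0),\qquad|f|\le Ce^{2\Lambda}|k| .
\end{equation}
Put $p_j=e^{-\Lambda}q_j$ and $P=(\sum p_j^2)^{1/2}$. By (\ref{gauss}) and proposition \ref{rotation}, $P(s)$ is comparable to the $L^2$ norm of $N_s(s,\cdot)$. Hence $P\in L^2([s_0,\infty))$. If $P$ is also integrable, then $\int_0^1N\,dt$ converges as $s\to\infty$, and so does $V(s)$.

We call $j$ \emph{resonant} if $j\pi=\alpha$. There is at most one such index. Let $P^\perp$ be defined like $P$, with the resonant index omitted.

\begin{lemma}\label{nonresonant}
The function $P^\perp$ is integrable on $[s_0,\infty)$. If $\alpha>0$, it decays exponentially.
\end{lemma}
{\bf Proof:}\\
We have $p_j'+(j\pi+\Lambda')p_j=e^{-\Lambda}f$, and the right hand side is bounded by $Ce^\Lambda$. After increasing $s_0$ we may assume that $|j\pi+\Lambda'|\ge c_j:=c(1+|j|)$ for all nonresonant $j$. If $j\pi>\alpha$ we integrate the equation from $s_0$. If $j\pi<\alpha$ we integrate it from infinity, using $p_j\in L^2$. In both cases,
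\[
|p_j(s)|\le|p_j(s_0)|\,e^{-c(s-s_0)}+C\int_{s_0}^\infty e^{-c_j|s-s'|}e^{\Lambda(s')}\,ds' .
\]
We take $\ell^2$ norms with respect to $j$ and obtain, with a smaller $c$,
\[
P^\perp(s)\le Ce^{-cs}+C\int_{s_0}^\infty\frac{e^{-c|s-s'|}}{|s-s'|^{1/2}}\,e^{\Lambda(s')}\,ds' .
\]
The function $e^\Lambda$ is integrable because it is comparable to $\lambda_0$, and it decays exponentially if $\alpha>0$.\qed

\begin{proposition}\label{positive}
If $\alpha>0$, then $V(s)$ and $\Lambda(s)+\alpha s$ converge as $s\to\infty$.
\end{proposition}
{\bf Proof:}\\
By (\ref{second}) we have $\Lambda''\ge-Ce^\Lambda$. Hence $\Lambda'+\alpha\le C\int_s^\infty e^\Lambda$, which decays exponentially. So $\Lambda+\alpha s$ is bounded from above.

Suppose that $j$ is resonant. By (\ref{ode}), the derivative $(e^{\alpha s}q_j)'=e^{\alpha s}f$ is integrable, so $e^{\alpha s}q_j$ has a limit. If this limit were not zero, then $|p_j|=|e^{\alpha s}q_j|\,e^{-\Lambda-\alpha s}$ would stay away from zero, contrary to $p_j\in L^2$. Therefore, since $\Lambda'\le-3\alpha/4$ for large $s$,
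\[
|p_j(s)|\le Ce^{-\Lambda(s)}\int_s^\infty e^{\alpha(s'-s)}e^{2\Lambda(s')}\,ds'\le Ce^{\Lambda(s)} .
\]
Together with lemma \ref{nonresonant} this shows that $P$ decays exponentially, whether or not there is a resonant index. Hence $V(s)$ converges. By (\ref{second}), $\Lambda''$ decays exponentially as well, so $\Lambda+\alpha s$ converges.\qed

\subsection{Cusps}

Now let $\alpha=0$. The resonant index is $j=0$, and it corresponds to a rotation of the tangent plane around $T_p$.

\begin{proposition}\label{flat}
If $\alpha=0$ and $k_p=0$, then $V(s)$ converges.
\end{proposition}
{\bf Proof:}\\
Let $\rho(s)=\int_s^\infty\lambda_0$ be the length of the wire between $X(s,0)$ and $p$, so that $|k|\le C\rho^\beta$ at $X(s,0)$. For large $s$, equation (\ref{second}) and $\lambda_1/\lambda_0\to1$ give $\Lambda''\ge\kappa\lambda_0/2$. Since $\Lambda'\to0$, this implies $-\Lambda'\ge\kappa\rho/2$. In particular $\Lambda$ is decreasing, and
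\[
-\rho'=\lambda_0\ge ce^{\Lambda}=c\int_s^\infty(-\Lambda')\,e^\Lambda\ge c\int_s^\infty\rho\,\lambda_0=\frac c2\,\rho^2 .
\]
Hence $\rho\le C/s$. Since $q_0\in L^2$ and $q_0'=f\in L^1$, we have $q_0=-\int_s^\infty f$. Using the monotonicity of $\Lambda$, we conclude that
\[
|p_0(s)|\le C\int_s^\infty\lambda_0|k|\le C\rho(s)^{1+\beta}\le Cs^{-1-\beta}.
\]
So $P$ is integrable by lemma \ref{nonresonant}.\qed

If $k_p\ne0$, this estimate is not available. We look at the distance between thread and wire instead.

\begin{proposition}\label{cusp}
If $\alpha=0$ and $k_p\ne0$, then $V(s)$ converges to a vector $V$, and $\kappa V-k_p$ is a nonnegative multiple of $V$.
\end{proposition}
{\bf Proof:}\\
By (\ref{almost}), both boundary curves arrive at $p$ with tangent $T_p$. Near $p$ we write them as graphs over the coordinate $\xi=-T_p\cdot(y-p)\ge0$, with values in the plane $T_p^\perp$. Let $w(\xi)$ be the graph function of the thread minus that of the wire. Then $w$ is $C^1$ for $\xi\ge0$ and $C^2$ for small $\xi>0$, and $w(0)=w'(0)=0$. Again by (\ref{almost}),
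\[
X(s,1)-X(s,0)=e^\Lambda(V(s)+o(1)),\qquad\nu(s,1)=V(s)+o(1),
\]
and $V(s)\cdot T_p=o(1)$. So the $\xi$--coordinates of $X(s,0)$ and $X(s,1)$ differ by $o(e^\Lambda)$, and $w=e^\Lambda(V(s)+o(1))$ at the point $\xi$ belonging to $X(s,1)$. Thus $w\neq0$ for small $\xi>0$, and $w/|w|=V(s)+o(1)$. The equation $\sigma''=\kappa\nu$ becomes
\begin{equation}\label{model}
w''=\kappa\,\frac w{|w|}-k_p+o(1)\qquad\mbox{as }\xi\searrow0 .
\end{equation}

Let $m\in T_p^\perp$ satisfy $m\cdot k_p>0$. By (\ref{model}) there is an interval $(0,\xi_m)$ on which $(w\cdot m)''<0$ wherever $w\cdot m\le0$. So $w\cdot m$ has no nonpositive local minimum there, and consequently at most two zeros. Replacing $m$ by $-m$ if necessary, we see that $w\cdot m$ has constant sign near $\xi=0$ for every $m$ with $m\cdot k_p\ne0$.

If $w/|w|$ had two different limit points $V_1,V_2$, we could find such an $m$ with $m\cdot V_1>0>m\cdot V_2$, a contradiction. Hence $w/|w|$ and $V(s)$ converge to a vector $V$. Integrating (\ref{model}) twice, we obtain
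\[
w(\xi)=\tfrac12(\kappa V-k_p)\,\xi^2+o(\xi^2).
\]
So $\kappa V-k_p$ is either zero or has the direction $V$.\qed

\subsection{Proof of theorem \ref{corner}}

The finiteness assertions are contained in lemma \ref{finite}. By propositions \ref{positive}, \ref{flat} and \ref{cusp}, the vector $V(s)$ converges in all cases, so (\ref{almost}) turns into (\ref{formula}). The tangent of the thread is obtained by taking real parts at $t=1$.

Let $\alpha>0$, and put $a=\lim e^{\Lambda+\alpha s}>0$. With $\zeta=e^{-\alpha z}$, formula (\ref{formula}) reads
\[
dX=\Re(\Phi\,dz)=-\frac a\alpha\,\Re\big((T_p-iV+o(1))\,d\zeta\big).
\]
So the differential of $X$ with respect to $\zeta$ has an injective limit at the vertex. If $\alpha\ge2\pi$, the sector is understood to lie on the Riemann surface of the logarithm.

Let $\alpha=0$, and put $X^1=-T_p\cdot(X-p)$ and $X^2=V\cdot(X-p)$. By (\ref{formula}),
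\[
\nabla X^1=e^\Lambda\big((-1,0)+o(1)\big),\qquad\nabla X^2=e^\Lambda\big((0,1)+o(1)\big).
\]
Fix a large $s_1$. For small $\xi>0$, the set $\{X^1=\xi,\ s\ge s_1\}$ is a graph over $t\in[0,1]$ with small slope, and $X^2$ is strictly increasing along it. So $(X^1,X^2)$ maps a neighborhood of the end diffeomorphically onto the region between the projections of wire and thread, which are tangent at $p$. The surface is a graph over this region, and its gradient tends to zero because $N\to T_p\times V$. The assertions about $k_p$ are trivial if $k_p=0$, and otherwise they follow from proposition \ref{cusp}.\qed

\begin{thebibliography}{99}

\bibitem{Abbas} C. Abbas, \emph{Pseudoholomorphic strips in symplectisations I: Asymptotic behavior}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 139--185.

\bibitem{Alt} H. W. Alt, \emph{Die Existenz einer Minimalfl\"ache mit freiem Rand vorgeschriebener L\"ange}, Arch. Rational Mech. Anal. 51 (1973), 304--320.

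\bibitem{BHR} R. Boutillier, L. Hauswirth and M. Rodr\'{\i}guez, \emph{Tensile minimal surfaces and thread boundary problems}, arXiv:2609.36717.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{DHL} U. Dierkes, S. Hildebrandt and H. Lewy, \emph{On the analyticity of minimal surfaces at movable boundaries of prescribed length}, J. Reine Angew. Math. 379 (1987), 100--114.

\bibitem{DHT} U. Dierkes, S. Hildebrandt and A. J. Tromba, \emph{Regularity of Minimal Surfaces}, Grundlehren Math. Wiss. 340, Springer, 2010.

\bibitem{Dziuk1} G. Dziuk, \emph{\"Uber quasilineare elliptische Systeme mit isothermen Parametern an Ecken der Randkurve}, Analysis 1 (1981), 63--81.

\bibitem{Dziuk2} G. Dziuk, \emph{On the boundary behavior of partially free minimal surfaces}, Manuscripta Math. 35 (1981), 105--123.

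\bibitem{Ecker} K. Ecker, \emph{Area-minimizing integral currents with movable boundary parts of prescribed mass}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 261--293.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem{Huber} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{Morrey} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948), 807--851.

\bibitem{Nitsche} J. C. C. Nitsche, \emph{Minimal surfaces with movable boundaries}, Bull. Amer. Math. Soc. 77 (1971), 746--751.

\bibitem{St1} B. K. Stephens, \emph{Thread-wire surfaces: Near-wire minimizers and topological finiteness}, arXiv:0711.3402.

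\bibitem{St2} B. K. Stephens, \emph{Thread-wire surfaces}, preprint, superseding \cite{St1}.

\end{thebibliography}

\end{document}
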